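\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ov}{\overline}

\begin{document}

\title[Balanced Metrics and Homogeneity]{Balanced Metrics and Homogeneity of K\"ahler Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arezzo, Loi and Zuddas conjectured that a compact K\"ahler metric with infinitely many balanced multiples is homogeneous. In particular, the regular quantizations of Cahen, Gutt and Rawnsley should exist only on flag manifolds. Using a mean value formula for Calabi's diastasis and scaling limits of the Bergman kernel, we prove the conjecture in complex dimension at most three, for every polarization and with no symmetry assumption.
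\end{abstract}
\maketitle

\section{Introduction}

Balanced metrics connect geometric invariant theory with canonical K\"ahler metrics. By the work of Zhang \cite{Zh} and Luo \cite{Luo}, a projective embedding can be balanced exactly when its Chow point is polystable. Donaldson \cite{D} proved that a constant scalar curvature K\"ahler metric on a polarized manifold $(X,L)$ with discrete automorphism group is a limit of balanced metrics for $L^k$. Seyyedali \cite{S} carried the method over to projectivizations of stable bundles. Both proofs start from a metric whose Bergman density is almost constant and then correct it. It is natural to ask when no correction is needed, that is, when one metric is balanced at infinitely many levels.

Cahen, Gutt and Rawnsley \cite{CGR} called a quantization \emph{regular} if the Bergman density is constant at every level. Invariant metrics on flag manifolds have this property. In \cite{ALZ}, Arezzo, Loi and Zuddas conjectured that any metric with infinitely many balanced multiples is homogeneous. In this article we prove their conjecture up to dimension three. We do not settle it in higher dimensions.

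Let $X$ be a compact connected complex manifold of dimension $n$, and let $(L,h)$ be a positive Hermitian line bundle with curvature $\omega\in 2\pi c_1(L)$. We say that $k\omega$ is \emph{balanced} if $\sum|u_j|^2_{h^k}$ is constant, where $\{u_j\}$ is an $L^2(h^k,\omega^n)$-orthonormal basis of $H^0(X,L^k)$. Our main result is the following.

\begin{thm}\label{main}
Suppose that $n\leq 3$. Then $k\omega$ is balanced for infinitely many $k$ if and only if $X$ is a flag manifold and $\omega$ is invariant under a transitive compact group of automorphisms. For $n=3$, the manifold is then one of
$$\PP^3,\qquad Q^3,\qquad \PP^2\times\PP^1,\qquad \PP(T\PP^2),\qquad \PP^1\times\PP^1\times\PP^1 .$$
\end{thm}

The first results on this problem are in \cite{ALZ}. There it is shown that the hypothesis forces all coefficients of the Bergman expansion to be constant, and several classes of metrics are excluded. These are K\"ahler--Einstein metrics of nonpositive Einstein constant, nonhomogeneous toric K\"ahler--Einstein metrics in dimension at most four, and Arezzo--Pacard metrics on blow-ups. Loi, Mossa and Zuddas \cite{LMZ} study the weaker condition that the expansion is finite.

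A related problem, which goes back to Calabi \cite{Ca}, is to classify the K\"ahler--Einstein metrics induced from projective space. Hulin \cite{H} used Bochner coordinates to show that the compact ones have positive Einstein constant. Caib\u{a}r and Loi \cite{CL} recently classified the surfaces, and threefolds are the subject of \cite{KE3}. That problem concerns polarizations proportional to $-K_X$, whereas the polarization in Theorem \ref{main} is arbitrary. We do not use these classifications.

After replacing $L$ by a power, the hypothesis implies that $h^{-1}$ extends to a holomorphic section $s(x,y)$ of $L\boxtimes\ov L$ over $X\times\ov X$. We call its zero divisor $\sum_{i=1}^\rho m_iP_i$ the \emph{polar divisor}. The first half of the proof works in every dimension.

\begin{thm}\label{structure}
Suppose that $k\omega$ is balanced for infinitely many $k$. Then $X$ is rational. Moreover,
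\begin{enumerate}
\item $P_i$ is the divisor of a section $s_i$ of $L_i\boxtimes\ov L_i$, where $L_1,\dots,L_\rho$ are globally generated and form a basis of $\mathrm{Pic}(X)$;
\item for general $x\in X$ and $t\in\C^\rho$, the map
$$\ov X\dashrightarrow \C^n,\qquad y\mapsto \sum_i t_i\,d_x\log s_i(x,y)$$
is birational.
\end{enumerate}
\end{thm}

For $t=(m_1,\dots,m_\rho)$ the map in (2) is given by Bochner coordinates. The reproducing property of the Bergman kernel yields an exact mean value formula. A second sheet of the map would add an oscillating term to that formula, so there is only one sheet. A symplectic argument then shows that no new sheets come in from infinity when $t$ varies. Letting some of the $t_i$ tend to zero, we obtain strong restrictions on the fibrations of $X$. These classify $X$ when $n=3$ and no $L_i$ is big. The other case is covered by the following.

\begin{thm}\label{big}
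In the setting of Theorem \ref{structure}, suppose that $n=3$ and that some $L_i$ is big. Then $X$ is $\PP^3$ or $Q^3$.
\end{thm}

To prove it we rescale $s$ near $P_i$, far from the diagonal, in the spirit of Pinchuk's scaling method \cite{P}. The limit is an explicit homogeneous kernel, and it determines the Hilbert polynomial of $(X,L)$. B\'ezout's inequality then leaves two possibilities.

The paper is organized as follows. In Section 2, we construct $s$ and prove the mean value formula. In Section 3, we show that Bochner coordinates are birational. In Section 4, we vary the exponents, finish the proof of Theorem \ref{structure} and study fibrations. Section 5 contains the scaling limits and the proof of Theorem \ref{big}. We prove Theorem \ref{main} in Section 6.

\section{Bergman Kernel Setup}

This section fixes notation and draws the first consequences of the hypothesis. From now on $k\omega$ is balanced for all $k$ in an infinite set $\mathcal K$. We may assume that for $k\in\mathcal K$ the bundle $L^k$ is very ample and has no higher cohomology. Locally we write $h=e^{-\varphi}$ and $\omega=i\partial\ov\partial\varphi$. We put
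$$dV=\omega^n\Big/\int_X\omega^n,\qquad N(k)=\chi(X,L^k).$$
For $k\in\mathcal K$, the Bergman kernel $B_k(x,y)$ of $L^2(h^k,dV)$ satisfies $B_k(x,x)=N(k)e^{k\varphi(x)}$.

Write the greatest common divisor of $\mathcal K$ as $d=\sum e_jk_j$ with $k_j\in\mathcal K$, and put $s=\prod(B_{k_j}/N(k_j))^{e_j}$. This meromorphic section equals $e^{d\varphi}$ on the diagonal, which is a maximal totally real submanifold of $X\times\ov X$. Hence $s^{k/d}=B_k/N(k)$ for $k\in\mathcal K$, and so $s$ is holomorphic. Replacing $L$ by $L^d$, we have
$$s\in H^0(X\times\ov X,L\boxtimes\ov L),\qquad s(x,x)=e^{\varphi(x)},\qquad B_k=N(k)s^k\quad(k\in\mathcal K).$$
Calabi's diastasis is the function
$$D(x,y)=-\log\frac{|s(x,y)|^2}{s(x,x)s(y,y)}.$$
By the Cauchy--Schwarz inequality and very ampleness, $D\geq0$ with equality only on the diagonal. The function $D(\cdot,y)$ is proper on
$$U_y=\{x\in X: s(x,y)\neq0\}.$$

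\begin{prop}\label{mean}
Let $y\in X$ and $f=u/s(\cdot,y)^l$, where $u\in H^0(X,L^l)$. Then for every complex $k$ with $\mathrm{Re}\,k\geq l$,
\begin{equation}\label{mv}
N(k)\int_X f(x)\,e^{-kD(x,y)}\,dV(x)=f(y).
\end{equation}
\end{prop}

\begin{proof}
For $k\in\mathcal K$ with $k\geq l$, this is the reproducing property of $B_k$ applied to the section $u\,s(\cdot,y)^{k-l}$. Put $\kappa=k-l$ and write $N(k)=\sum_{j=0}^nb_j\kappa^{n-j}$. The function $fe^{-lD}$ is bounded. For $T\geq0$ define
$$W(T)=\sum_{j=0}^n b_j\int_{\{D(\cdot,y)\leq T\}}\frac{(T-D)^j}{j!}\,fe^{-lD}\,dV-f(y)\frac{T^n}{n!}.$$
Then $W$ has polynomial growth. For $\mathrm{Re}\,\kappa>0$, the difference of the two sides of \eqref{mv} is
$$\kappa^{n+1}\int_0^\infty e^{-\kappa T}W(T)\,dT.$$

As functions of $x$ and $e^{-T}$, the integrands in $W$ are sums of products of semialgebraic functions and their logarithms. By Cluckers and Miller \cite{CM}, the class of sums of products of globally subanalytic functions and their logarithms is stable under parametric integration. Hence $\mathrm{Re}\,W$ and $\mathrm{Im}\,W$ are definable in the o-minimal structure $\mathbb R_{\mathrm{an},\exp}$ (see \cite{DMM}).

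Suppose one of them is not zero almost everywhere. Then there are $T_0<T_1$ such that it vanishes almost everywhere on $[0,T_0]$ and has a constant nonzero sign on $(T_0,T_1)$. Its Laplace transform is therefore nonzero for all large real $\kappa$. This is impossible, since $\mathcal K$ is unbounded. So \eqref{mv} holds for $\mathrm{Re}\,k>l$, and for $\mathrm{Re}\,k=l$ by continuity.
\end{proof}

We also need a local form of the case $f=1$. Let $\psi(x,y)$ be the holomorphic extension of a real analytic K\"ahler potential, with K\"ahler form $\omega_\psi$ and diastasis
$$D_\psi(x,y)=\psi(x,x)+\psi(y,y)-\psi(x,y)-\psi(y,x).$$
Laplace's method on a small ball around $y$ gives a formal series
$$\frac1{(2\pi)^n}\int e^{-kD_\psi(x,y)}\frac{\omega_\psi^n(x)}{n!}\ \sim\ I_\psi(k)=k^{-n}\big(1+c_1k^{-1}+c_2k^{-2}+\cdots\big).$$
Each $c_j$ is a universal polynomial in finitely many derivatives of $\psi$ and in $\det(\partial_x\partial_y\psi)^{-1}$. The same polynomials define $I_\psi$ for any holomorphic function $\psi(x,y)$, at any point where this determinant is nonzero.

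Polynomial identities that hold for real potentials hold for complex ones as well. Hence $I_\psi$ is unchanged by separate changes of coordinates in $x$ and $y$, and by adding to $\psi$ a function of $x$ or of $y$. Since $c_j$ is homogeneous of degree $-j$ in $\psi$, we have
\begin{equation}\label{sign}
I_{-\psi}(k)=(-1)^nI_\psi(-k).
\end{equation}
Proposition \ref{mean} with $f=1$, followed by analytic continuation from the diagonal, gives the following.

\begin{cor}\label{const}
At every point of $X\times\ov X$ where it is defined,
$$I_{\log s}(k)=\frac{(L^n)}{n!\,N(k)}.$$
\end{cor}

Finally, for a section $g$ of $M\boxtimes\ov M$ we put
$$J(g)=\det\begin{pmatrix} g&\partial_yg\\ \partial_xg&\partial_x\partial_yg\end{pmatrix}=g^{n+1}\det(\partial_x\partial_y\log g).$$
It is a holomorphic section of $M'\boxtimes\ov{M'}$, where $M'=K_X+(n+1)M$.

\section{The Bochner Map}

Our aim here is to prove that Bochner coordinates are birational. Let $Y=\{s\neq0\}\subset X\times\ov X$. In a local frame of $L$ we put
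$$\Phi(x,y)=\big(x,\ d_x\log s(x,y)\big).$$
A change of frame translates the second component by a covector depending only on $x$. So $\Phi$ is a morphism from $Y$ to an affine bundle $Z\to X$ modelled on $T^*X$. It is \'etale exactly where $J(s)\neq0$, and in particular along the diagonal. Note that
\begin{equation}\label{crit}
x\text{ is a critical point of }D(\cdot,y)\iff\Phi(x,y)=\Phi(x,x).
\end{equation}

\begin{prop}\label{birat}
The morphism $\Phi$ is birational.
\end{prop}

\begin{proof}
Suppose that $\deg\Phi\geq2$. The image of the diagonal is maximal totally real, hence Zariski dense in $Z$. So there are points $x_0\neq y_0$ with $\Phi(x_0,y_0)=\Phi(x_0,x_0)$ and $J(s)(x_0,y_0)\neq0$.

We first choose a phase function. Let $O$ be a small ball around $y_0$ in algebraic local coordinates. Where $J(s)\neq 0$, the mixed real Hessian of $D$ is invertible. Hence
$$C=\{(x,y)\in Y:\ y\in O,\ J(s)\neq0,\ d_xD=0\}$$
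is a manifold of real dimension $2n$, and $(x,y)\mapsto(y,d_yD)$ is a Lagrangian immersion of $C$ into $T^*O$. For a real quadratic polynomial $\ell(y)$, put $\Psi=D-\ell$. The critical points of $\Psi$ with $J(s)\neq0$ are the intersections of this Lagrangian with the graph of $d\ell$. They are nondegenerate exactly when the intersection is transverse.

Choose $\ell$ so that $(x_0,y_0)$ is a nondegenerate critical point. By Sard's theorem, after adding a small linear function to $\ell$ and moving $(x_0,y_0)$ slightly, all critical points with $J(s)\neq0$ are nondegenerate. They form a semialgebraic set, so there are finitely many. After shrinking $O$, they are $(x_0,y_0),(x_1,y_0),\dots,(x_q,y_0)$.

Next we choose an amplitude. For $l$ large, take a section $u$ of $lL-K_X-(n+1)L$ that vanishes at $x_1,\dots,x_q$ and at $y_0$, but not at $x_0$. Using algebraic frames over $O$, put
$$F(x,y)=\frac{u(x)J(s)(x,y)}{s(x,y)^l},\qquad G=Fe^{-lD}.$$
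The function $G$ is continuous and semialgebraic on $X\times O$. It vanishes where $s=0$ and at every critical point of $\Psi$ except $(x_0,y_0)$, where it is nonzero. Let $\chi\in C_c^\infty(O)$ with $\chi(y_0)=1$. Apply Proposition \ref{mean} to $F(\cdot,y)^M$ with $k=Ml+i\tau$, multiply by $\chi e^{i\tau\ell}$ and integrate in $y$. We get
\begin{equation}\label{osc}
\iint \chi\, G^Me^{-i\tau\Psi}\,dV(x)\,dy=\frac1{N(Ml+i\tau)}\int\chi(y)F(y,y)^Me^{i\tau\ell(y)}\,dy .
\end{equation}

A critical point $y$ of $\ell$ gives a critical point $(y,y)$ of $\Psi$. So it is nondegenerate and equals $y_0$. Since $F(y_0,y_0)=0$ and $N$ has degree $n$, the right side of \eqref{osc} is $o(\tau^{-2n})$ as $\tau\to\infty$.

On the left side, by stationary phase, a small neighbourhood of $(x_0,y_0)$ contributes a term of modulus $(c+o(1))\tau^{-2n}$ with $c>0$. Away from that point, $d\Psi\neq0$ wherever $G\neq0$. By the \L ojasiewicz inequality \cite[\S2.6]{BCR}, there is an exponent $e$ such that $|d\Psi|^{-1}$ and the derivatives of $\Psi$ and $G$ of orders $1,\dots,2n+2$ are $O(|G|^{-e})$ there. If $M$ is large, we may therefore integrate by parts $2n+1$ times, and the remaining contribution is $O(\tau^{-2n-1})$. This contradicts \eqref{osc}.
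\end{proof}

The next definition records the properties of the polar divisor that we shall use.

\begin{Def}\label{polar}
A \emph{polar system} on a projective manifold $X$ consists of line bundles $L_1,\dots,L_\rho$ with $\sum L_i$ ample, and sections $s_i$ of $L_i\boxtimes\ov L_i$ with no zeros on the diagonal. We require that for general $y$ the divisors $H_{i,y}$ of $s_i(\cdot,y)$ are prime and distinct, and likewise for the divisors of $s_i(x,\cdot)$ for general $x$.
\end{Def}

Since $s_i(y,y)\neq0$, the sections $s_i(\cdot,y)$ generate $L_i$.

\begin{cor}\label{pic}
The manifold $X$ is rational. We have $s=\prod s_i^{m_i}$ and $L=\sum m_iL_i$ for a polar system such that $L_1,\dots,L_\rho$ is a basis of $\mathrm{Pic}(X)$.
\end{cor}

\begin{proof}
For general $x$, the map $\Phi(x,\cdot)$ is birational from $\ov X$ to $\C^n$. So $X$ is rational. In particular $\mathrm{Pic}(X)=H^2(X,\mathbb Z)$, and $P_i$ is the divisor of a section $s_i$ of a bundle $L_i\boxtimes\ov{L'_i}$. Since $P_i$ misses the diagonal, $c_1(L_i)=c_1(L_i')$. Hence $L_i'\cong L_i$, and this bundle is nontrivial.

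A birational morphism is an open immersion near any point where it is \'etale, and that point is alone in its fibre. By \eqref{crit}, the proper function $D(\cdot,y)$ on $U_y$ has only one critical point, the nondegenerate minimum $y$. So $U_y$ is contractible. The cohomology sequence of the pair $(X,U_y)$ now shows that the irreducible components of $X\setminus U_y$ form a basis of $H^2(X,\mathbb Z)$.

For general $y$, the divisors $H_{i,y}$ are reduced and have no common components. Since $P_i$ is irreducible, monodromy permutes the components of $H_{i,y}$ transitively, so they are homologous. Hence there is only one. The statement for $s_i(x,\cdot)$ follows from $s(y,x)=\ov{s(x,y)}$.
\end{proof}

\section{Perturbing the Exponents}

In this section we finish the proof of Theorem \ref{structure} and apply it to fibrations. Given a polar system, fix frames and \'etale coordinates on a Zariski open subset of $X$. Consider the rational map
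$$\Theta:(x,y,t)\mapsto(x,p,t),\qquad p=\sum_i t_i\,\partial_x\log s_i(x,y),\qquad t\in\C^\rho .$$
We call the system \emph{birational} if $\Theta$ is birational. The next statement is reminiscent of the theorem that the degree of the polar map of a polynomial does not depend on the multiplicities of its factors (\cite{DP}, \cite{FP}).

\begin{prop}\label{exponents}
The polar system of Corollary \ref{pic} is birational.
\end{prop}

\begin{proof}
The map $\Theta$ is \'etale at $(x,x,m)$, where $m=(m_1,\dots,m_\rho)$. So it is dominant and generically finite. Restrict it to a general line $t=m+\epsilon c$. Its degree is the degree of the field extension
$$\C(X)(p,\epsilon)\subset\C(Y)(\epsilon).$$
This degree is $\sum_we_wf_w$, where $w$ runs over the extensions of the valuation $\mathrm{ord}_\epsilon$, and $e_w$ and $f_w$ are the ramification index and the residue degree.

Suppose that $w$ is centred in $Y\times\{0\}$. Its centre dominates the $2n$-dimensional divisor $\{\epsilon=0\}$ of the target, so it is all of $Y\times\{0\}$. There is one such $w$. It has $e_w=1$, and $f_w=1$ by Proposition \ref{birat}.

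Any other $w$ is centred in the polar divisor. In frames near its centre we have $w(s_i)\geq0$ for all $i$, and
\begin{equation}\label{pos}
\sum_i m_i\,w(s_i)>0 .
\end{equation}
We show that this cannot happen. Let $W$ be the divisor corresponding to $w$ on the normalization of the target in $\C(Y)(\epsilon)$. Near a general point of $W$ there are coordinates $(x,p,\tau)$ with $\epsilon=\tau^{e_w}$, and $y$ is a holomorphic map of generic rank $n$. The logarithmic tangent bundle $T(-\log W)$ has the frame $\partial_x,\partial_p,\tau\partial_\tau$. The kernel of $dy$ in it is saturated, so at a general point of $W$ it is a subbundle $\mathcal F$ of rank $n+1$.

Along the fibres of $y$ we have
\begin{equation}\label{hj}
\sum_i t_i\,d\log s_i=p\cdot dx .
\end{equation}
Taking the exterior derivative gives
$$d\epsilon\wedge\sum_ic_i\,d\log s_i=dp\wedge dx$$
along these fibres. Both identities extend to $\mathcal F$ over $W$, since all the forms are logarithmic. As a logarithmic form, $d\epsilon=e_w\epsilon\,d\tau/\tau$ vanishes on $W$. So $\mathcal F|_W$ is isotropic for $dp\wedge dx$. This form has rank $2n$ and its kernel is spanned by $\tau\partial_\tau$. An isotropic subspace of dimension $n+1$ must therefore contain $\tau\partial_\tau$. Evaluating \eqref{hj} on this vector gives $\sum m_iw(s_i)=0$, which contradicts \eqref{pos}.
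\end{proof}

Corollary \ref{pic} and Proposition \ref{exponents} prove Theorem \ref{structure}.

For the rest of this section, $X$ is any projective manifold with a birational polar system. For $S\subset\{1,\dots,\rho\}$, let $\pi_S:X\to X_S$ be the Stein factorization of the map given by the bundles $L_i$ with $i\in S$. These bundles and the corresponding $s_i$ descend to $X_S$.

\begin{lem}\label{fibre}
Near a general point of $X$, write $x=(x',x'')$ with $x'=\pi_S(x)$. For general $(x,t)$, the map
$$p'=\sum_{i\in S}t_i\,\partial_{x'}\log s_i(x,\cdot)$$
is birational on $\ov X_S$, and the map
$$p''=\sum_{i\notin S}t_i\,\partial_{x''}\log s_i(x,\cdot)$$
is birational on a general fibre of $\ov X\to\ov X_S$. In particular, if $X_S$ is smooth then it carries a birational polar system.
\end{lem}

\begin{proof}
Replace $t_i$ by $\epsilon t_i$ for $i\notin S$, and divide the $x''$-components of $p$ by $\epsilon$. We obtain a family of maps on $\ov X$ that is birational for general $\epsilon$ and equals $(p',p'')$ at $\epsilon=0$.

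Let $b=\dim X_S$, and let $\omega_i=i\partial\ov\partial\log s_i(x,x)$, which represents $2\pi c_1(L_i)$. On the diagonal, the Jacobian of $(p',p'')$ is a constant multiple of
$$\Big(\sum_{i\in S}t_i\omega_i\Big)^b\wedge\Big(\sum_{i\notin S}t_i\omega_i\Big)^{n-b}.$$
The integral of this form is positive for positive $t$. So $(p',p'')$ is dominant for general $(x,t)$. Two \'etale points in one of its fibres would persist for small $\epsilon\neq 0$. Hence it has degree one, and its degree is the product of the two degrees in the statement.
\end{proof}

We also need a local invariant of the divisor $P_i$ of $s_i$. Since $P_i$ misses the diagonal, it contains no slice $X\times\{y\}$ or $\{x\}\times\ov X$. So $d_xs_i$ and $d_ys_i$ are nonzero at its general point. Let $\nu_i$ be the generic rank on $P_i$ of the pairing
\begin{equation}\label{levi}
d_xd_ys_i:\ \ker d_xs_i\times\ker d_ys_i\to\C .
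\end{equation}
Then $J(s_i)$ vanishes on $P_i$ if and only if $\nu_i<n-1$. The map
$$\gamma_i:P_i\dashrightarrow\PP(T^*X),\qquad (x,y)\mapsto(x,[d_xs_i]),$$
which records the tangent space of $H_{i,y}$ at $x$, has rank $n+\nu_i$.

\begin{lem}\label{nu}
If $n\geq2$ and $L_i$ is big, then $y\mapsto H_{i,y}$ is generically finite and $\nu_i\geq1$.
\end{lem}

\begin{proof}
The morphism $y\mapsto[s_i(\cdot,y)]$ pulls $\mathcal O(1)$ back to $\ov L_i$, so it is generically finite. If $\nu_i=0$, then near a general point of $P_i$ the space $T_xH_{i,y}$ depends only on $x$. So the $H_{i,y}$ are locally leaves of one foliation. Being irreducible, they form a family of dimension one, which is a contradiction.
\end{proof}

\begin{lem}\label{low}
We have the following.
\begin{enumerate}
\item If $X_S$ is a curve, then $S=\{i\}$ and $(X_S,L_i)\cong(\PP^1,\mathcal O(1))$.
\item If the general fibre $F$ of $\pi_S$ is a curve, then $\sum_iL_i\cdot F=1$ and $F\cong\PP^1$.
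\item If $X$ is a surface, then at most one $L_i$ is big, and $\rho\leq2$.
\end{enumerate}
\end{lem}

\begin{proof}
We begin with (2). For general fibres $F$ and $F'$, the divisor $\sum P_i$ restricts to a reduced curve in $F\times\ov{F'}$. It has no component $F\times\{y\}$, since such a component would specialize, for $F'=F$, to one meeting the diagonal. So for general $x\in F$, the function $p''$ has a pole at each of the $\sum L_i\cdot F$ points of this curve over $x$. By Lemma \ref{fibre} it has degree one. This proves (2), and the same argument with $p'$ proves (1).

Now let $X$ be a surface. If $L_i$ is big, then $\nu_i=1$. So for general $(x,t)$, the birational map $p:\ov X\dashrightarrow\PP^2$ sends the curve $\{s_i(x,\cdot)=0\}$ onto the line at infinity. Only one curve can have this property.

If $\rho\geq2$, it follows that some $L_i$ is not big. It defines a fibration with general fibre $F$. By (2), the set $S=\{j:L_j\cdot F=0\}$ has $\rho-1$ elements. Since $X_S$ is a curve, (1) gives $\rho=2$.
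\end{proof}

\section{Scaling Limits}

The goal now is to prove Theorem \ref{big}. We return to the kernel $s$ and assume that $n=3$. We use coordinates $x=(z,u,v)$ and $y=(z',u',v')$ on $\C^3\times\C^3$.

\begin{Def}
A polynomial $s_\infty(x,y)$ is a \emph{scaling limit} of $s$ if there are injective holomorphic maps $F_j$ and $G_j$, from balls exhausting $\C^3$ into $X$ and $\ov X$, such that $s(F_j(x),G_j(y))\to s_\infty(x,y)$ locally uniformly in suitable frames of $F_j^*L$ and $G_j^*\ov L$.
\end{Def}

\begin{prop}\label{limit}
Suppose that $L_i$ is big, and put $\alpha=m_i$. If $\nu_i=2$, then $s$ has the scaling limit
\begin{equation}\label{model1}
(z+z'+uu'+vv')^\alpha .
\end{equation}
If $\nu_i=1$, then for some integer $\beta\geq\alpha$ it has the scaling limit
\begin{equation}\label{model2}
(v-v')^{\beta-\alpha}\big((v-v')(z-z')-(u-u')^2\big)^\alpha .
\end{equation}
\end{prop}

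\begin{proof}
Write $g=s_i$ and $P=P_i$, and let $(x_0,y_0)$ be a general point of $P$.

Suppose that $\nu_i=2$. Use $z=g(x,y_0)$ and $z'=g(x_0,y)$ as first coordinates. Give them weight $2$, and give the other coordinates weight $1$. After a linear change, the lowest weight part of $g$ is $z+z'+uu'+vv'$. The other factors of $s$ are units at $(x_0,y_0)$, so the weighted dilations give \eqref{model1}.

Now suppose that $\nu_i=1$. We take two successive limits.

\emph{The first limit.} Near $(x_0,y_0)$, the left and right kernels of \eqref{levi} span the Cauchy characteristic distribution of the one-form $d_xg|_P$. This distribution is integrable. Each leaf projects with rank one to both factors, so it is open in a product of curves $E\times E'\subset P$. The curve $E'$ is a component of a fibre of $\gamma_i$, and symmetrically for $E$. So both curves are algebraic. Moreover, on $E\times E'$ the line $[d_xg]$ depends only on $x$, and $[d_yg]$ depends only on $y$. We fix a general leaf.

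Choose rational functions $z,u,v$ that are \'etale coordinates along a dense open subset of $E$, such that $E$ is given by $z=u=0$ and $dz$ spans $[d_xg]$. Choose $z',u',v'$ for $E'$ in the same way, and choose rational frames of the line bundles. We remove finitely many points from $E$ and $E'$ whenever necessary. Give $z,u,v$ the weights $2,1,0$, and likewise $z',u',v'$. The lowest weight part of $g$ is
$$g_0=\sigma\,(z+\lambda z'+q),\qquad q=Au^2+2Buu'+Cu'^2 .$$
Here $\sigma,\lambda,A,B,C$ are rational functions on $E\times E'$, and $\sigma,\lambda,B$ are not identically zero. The functions $\sigma$ and $\sigma B$ are regular, because they are Taylor coefficients of $g$.

Since $J(g)$ vanishes on $\{g=0\}$, the determinant $J(g_0)$ vanishes at the smooth points of $\{g_0=0\}$. At points with $u=u'=0$ and $z'\neq0$, this says $(\log\lambda)_{vv'}=0$. So $\lambda$ is a product of rational functions on $E$ and on $E'$. Absorbing them into $z$ and $z'$, we may take $\lambda=1$. The equation then becomes $q_{uu'}q_{vv'}=q_{uv'}q_{vu'}$, that is,
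$$BA_{vv'}=2A_{v'}B_v,\qquad BC_{vv'}=2C_vB_{v'},\qquad BB_{vv'}-B_vB_{v'}=A_{v'}C_v .$$
Hence there are rational functions $a$ on $E'$ and $c$ on $E$ such that
\begin{equation}\label{liou}
A_{v'}=aB^2,\qquad C_v=cB^2,\qquad(\log B)_{vv'}=ac\,B^2 .
\end{equation}

We claim that $a$ and $c$ are nonzero. For $y\in E'$, the surface $H_{i,y}$ is given near $E$ by $z=-Au^2+O(u^3)$. Suppose that $a=0$ for the general leaf. Then, on an open subset of $P$, the $2$-jet of $H_{i,y}$ at $x$ is a function of $\gamma_i(x,y)$. So the lifts of the surfaces $H_{i,y}$ to $\PP(T^*X)$ are integral surfaces of a single field of $2$-planes on the image of that open set. Two integral surfaces through one point coincide locally. Since $H_{i,y}$ is irreducible, it is constant for $y\in E'$, which contradicts Lemma \ref{nu}. The argument for $c$ is symmetric.

The other factors of $s$ do not vanish identically on $E\times E'$. So under the weighted dilations, $s$ converges to
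$$s_0=\theta\,(z+z'+q)^\alpha,\qquad \theta=\sigma^\alpha\prod_{j\neq i}s_j^{m_j}\big|_{E\times E'} ,$$
near every point of $E\times E'$.

\emph{The second limit.} By \eqref{liou}, $B$ is not a product of a function on $E$ and a function on $E'$. So its divisor has a component $\Gamma$ that dominates both curves. Near a general point of $\Gamma$, reparametrize the curves so that this point is $v=v'=0$ and $\Gamma=\{v=v'\}$. The equations \eqref{liou} keep their form, with $a(0)c(0)\neq0$.

The function $(\log B)_{vv'}$ has a pole of order exactly two along $\Gamma$. By \eqref{liou}, $B$ has a simple pole there, and then so do $A$ and $C$. Let $A_0,B_0,C_0$ be the values at the origin of $(v-v')A$, $(v-v')B$ and $(v-v')C$. Comparing leading terms in \eqref{liou} gives
$$A_0=a(0)B_0^2,\qquad C_0=-c(0)B_0^2,\qquad a(0)c(0)B_0^2=-1 .$$
Thus $A_0C_0=B_0^2\neq0$. After rescaling $u$ and $u'$, the value of $(v-v')q$ at $v=v'=0$ is $-(u-u')^2$.

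Since $\sigma B$ is regular, $\sigma$ vanishes on $\Gamma$. Hence $\beta=\mathrm{ord}_\Gamma\,\theta\geq\alpha$, and
$$s_0=(\text{unit})\cdot(v-v')^{\beta-\alpha}\big((v-v')(z+z')+(v-v')q\big)^\alpha .$$
Replace $z'$ by $-z'$ and dilate with the weights $0,1,2$ on $z,u,v$ and on $z',u',v'$. The limit is a constant multiple of \eqref{model2}. A diagonal sequence shows that it is a scaling limit of $s$.
\end{proof}

The integral in the next proof is a special case of those studied by Gindikin \cite{G}. We include the short computation.

\begin{lem}\label{series}
For the kernel \eqref{model1} we have
$$I_{\log s_\infty}(k)^{-1}=\Big(k+\frac1\alpha\Big)\Big(k+\frac2\alpha\Big)\Big(k+\frac3\alpha\Big).$$
For the kernel \eqref{model2} we have
$$I_{\log s_\infty}(k)^{-1}=\Big(k+\frac1\alpha\Big)\Big(k+\frac2\alpha\Big)\Big(k+\frac3{2\beta}\Big).$$
\end{lem}

\begin{proof}
Up to projective changes of coordinates, \eqref{model1} is the Fubini--Study kernel of $(\PP^3,\mathcal O(\alpha))$. So Corollary \ref{const} applies to it.

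For \eqref{model2}, set $y=\ov x$ and put
$$\eta=\mathrm{Im}\,v,\qquad r=\mathrm{Im}\,z-(\mathrm{Im}\,u)^2/\eta .$$
Up to a constant, $-\log s_\infty$ is the K\"ahler potential $-\beta\log\eta-\alpha\log r$ on the Siegel half space $\{\eta>0,\ r>0\}$. The metric is invariant under the transitive group generated by real translations and triangular congruences. So its volume form is a constant multiple of $(\eta r)^{-3}$ times Lebesgue measure. The diastasis from the point $(z,u,v)=(i,0,i)$ is proper, vanishes only there, and is given by
$$e^{-D}=\Big(\frac{4\eta}{|v+i|^2}\Big)^\beta\Big(\frac{4r}{|z+i-u^2/(v+i)|^2}\Big)^\alpha .$$

We integrate $e^{-kD}(\eta r)^{-3}$ for large $k$. The imaginary part of $z+i-u^2/(v+i)$ is $r+1+R_v(u)$, where
$$R_v(u)=\frac{(\mathrm{Im}\,u)^2}{\eta}-\mathrm{Im}\,\frac{u^2}{v+i}.$$
This is a positive real quadratic form of determinant $1/(\eta|v+i|^2)$. So for fixed $v$, the integral in $(z,u)$ of $r^{-3}$ times the second factor of $e^{-kD}$ is $\frac12\eta^{1/2}|v+i|$ times its value at $v=i$. The slice $v=i$ is a complex hyperbolic plane, so that value is a constant multiple of
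$$\int_{\mathbb B^2}(1-|w|^2)^{k\alpha-3}=\frac{\pi^2}{(k\alpha-1)(k\alpha-2)} .$$
The remaining integral is
$$\int_{\eta>0}\Big(\frac{4\eta}{|v+i|^2}\Big)^{k\beta-1/2}\frac{d\,\mathrm{Re}\,v\ d\eta}{\eta^2}=\frac{4\pi}{k\beta-3/2}.$$
The leading term $k^{-3}$ fixes the constant, and \eqref{sign} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{big}]
By Lemma \ref{nu}, $\nu_i$ is $1$ or $2$. Let $s_\infty$ be the limit in Proposition \ref{limit}. The coefficients $c_j$ depend continuously on finite jets, so Corollary \ref{const} gives
\begin{equation}\label{hilb}
N(k)=\frac{(L^3)}{6}\,I_{\log s_\infty}(k)^{-1}.
\end{equation}

Suppose that $\nu_i=1$. Since $X$ is rational, $N(0)=1$. Hence \eqref{hilb} and Lemma \ref{series} give $(L^3)=2\alpha^2\beta$.

The divisor of $s_\infty(\cdot,y)$ is $\alpha$ times a translate of the cone $vz=u^2$, plus $\beta-\alpha$ times a plane $v=\mathrm{const}$. Three general translates of the cone meet in two points. Two general translates meet a general such plane in two points. So for three general values of $y$, these divisors have $2\alpha^3+6\alpha^2(\beta-\alpha)$ isolated intersections, counted with multiplicity.

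Isolated intersections persist under small perturbations. So three divisors in $|L|$ have at least this many. Since $L$ is globally generated, B\'ezout's inequality \cite[Theorem 12.2]{F} gives
$$2\alpha^2\beta=(L^3)\geq2\alpha^3+6\alpha^2(\beta-\alpha).$$
As $\beta\geq\alpha$, it follows that $\beta=\alpha$.

Put $e=\nu_i+2$. In both cases, comparing the coefficient of $k^2$ in \eqref{hilb} with the Riemann--Roch formula now gives
$$-K_X\cdot L^2=\frac e\alpha\,(L^3).$$
The section $J(s_i)$ is nonzero, since $\int_X\omega_i^3=(2\pi)^3(L_i^3)>0$. If $e=3$, it is divisible by $s_i$. Hence $K_X+eL_i$ is effective in both cases. Therefore
$$0\leq(K_X+eL_i)\cdot L^2=-\frac e\alpha\sum_{j\neq i}m_j\,L_j\cdot L^2 .$$
Each $L_j\cdot L^2$ is positive. So $\rho=1$, the bundle $L_i$ is ample, and $-K_X=eL_i$ with $e\in\{3,4\}$. By the theorem of Kobayashi and Ochiai \cite{KO}, $X$ is $Q^3$ or $\PP^3$.
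\end{proof}

\section{Proof of the main theorem}

It remains to treat the case where no $L_i$ is big, and then to identify the metric. We write $\mathbb F_a$ for the Hirzebruch surface $\PP(\mathcal O\oplus\mathcal O(a))$ over $\PP^1$.

\begin{prop}\label{nonbig}
In the setting of Theorem \ref{structure}, suppose that $n=3$ and that no $L_i$ is big. Then $X$ is $\PP^2\times\PP^1$, or $\PP(T\PP^2)$, or $\mathbb F_a\times_{\PP^1}\mathbb F_b$ for some $a,b\geq0$.
\end{prop}

\begin{proof}
Since $L$ is ample, $\rho\geq2$. There is a set $S$ such that $X_S$ is a surface. Indeed, if every $X_{\{i\}}$ is a curve, then $S=\{1,2\}$ works by Lemma \ref{low}(1).

For any such $S$, let $F\cong\PP^1$ be the general fibre of $\pi_S$. By Lemma \ref{low}(2), there is an index $l\notin S$ with $L_l\cdot F=1$ and $L_i\cdot F=0$ for $i\neq l$. Let $\pi:X\to\Sigma$ be the contraction given by all $L_i$ with $i\neq l$. Then $\Sigma$ is a surface and $F$ is the general fibre of $\pi$.

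Since the $L_i$ form a basis of $\mathrm{Pic}(X)$, the curves contracted by $\pi$ span one ray, and $K_X\cdot F=-2$. By Mori's classification of extremal contractions of threefolds \cite{Mo}, $\Sigma$ is smooth and $\pi$ is a conic bundle. The relatively ample bundle $L_l$ has degree one on the fibres, so $\pi$ is a $\PP^1$-bundle. The $L_i$ with $i\neq l$ form a basis of $\mathrm{Pic}(\Sigma)$. By Lemma \ref{fibre} and Lemma \ref{low}(3), $\Sigma$ is rational and $\rho-1\leq2$. So $\Sigma$ is $\PP^2$ or a Hirzebruch surface.

If $X_{\{l\}}$ is a curve, then it is $\PP^1$, and each fibre of $\pi$ maps isomorphically onto it. Hence $X\cong\Sigma\times\PP^1$, which is on our list. Otherwise we repeat the construction with $S=\{l\}$. We get an index $l'\neq l$ and a second $\PP^1$-bundle $X\to\Sigma'$, on whose base $L_l$ is big.

If $\rho=2$, then $\Sigma\cong\Sigma'\cong\PP^2$ and $L_1^2\cdot L_2=L_1\cdot L_2^2=1$. So the finite map $X\to\PP^2\times\PP^2$ is birational onto an irreducible divisor of type $(1,1)$. Such a divisor is normal, so $X$ is isomorphic to it. Being smooth, it is $\PP(T\PP^2)$.

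If $\rho=3$, let $j$ be the third index. By Lemma \ref{low}(3), $L_j$ is not big on $\Sigma'$. So it defines a map $X\to\PP^1$ that factors through rulings of both $\Sigma$ and $\Sigma'$. Since $L_l\cdot F=1$, the finite map $X\to\Sigma\times_{\PP^1}\Sigma'$ has degree one. Hence it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $X$ is a flag manifold and $\omega$ is invariant under a transitive group, then the Bergman density is invariant, hence constant (cf.\ \cite{CGR}).

Conversely, suppose that $k\omega$ is balanced for infinitely many $k$. The second coefficient of the Bergman expansion is half the scalar curvature \cite{Lu}, so $\omega$ has constant scalar curvature.

First let $n=3$. By Theorem \ref{big} and Proposition \ref{nonbig}, either $X$ is one of the five flag manifolds in the statement, or $X=\mathbb F_a\times_{\PP^1}\mathbb F_b$ with $a>0$. In the second case $\mathrm{Aut}^0(X)$ preserves the projections to $\mathbb F_a$, $\mathbb F_b$ and $\PP^1$. The fibrewise translations of $\mathbb F_a$ by $H^0(\PP^1,\mathcal O(a))$ then form a nontrivial normal unipotent subgroup. This contradicts the Matsushima--Lichnerowicz theorem \cite{Li}, by which $\mathrm{Aut}^0(X)$ is reductive. So $X$ is a flag manifold.

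If $n<3$, we apply this to the product of $X$ with $(\PP^{3-n},\omega_{\mathrm{FS}})$, and again $X$ is a flag manifold.

Every K\"ahler class on a flag manifold contains a metric invariant under a transitive compact group, and that metric has constant scalar curvature. Constant scalar curvature metrics in a given class are unique up to $\mathrm{Aut}^0(X)$, by \cite{BB}. Hence $\omega$ is invariant under a conjugate of that group.
\end{proof}

\begin{rem}
Theorem \ref{structure} and Lemma \ref{fibre} hold in all dimensions. The main obstacle for $n\geq4$ is Proposition \ref{limit}. For a big component of a threefold, the characteristic leaFor a big component of a threefold, the characteristic leaves are points or products of curves, and \eqref{liou} forces the limit kernel to have nondegenerate mixed Hessian. In higher dimensions the first limit may be degenerate. We do not know whether a nondegenerate limit can always be found.
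\end{rem}

\begin{thebibliography}{DMM}

\bibitem[ALZ]{ALZ} C. Arezzo, A. Loi and F. Zuddas, \emph{On homothetic balanced metrics}, Ann. Global Anal. Geom. 41 (2012); arXiv:1105.5315.

\bibitem[BB]{BB} R. Berman and B. Berndtsson, \emph{Convexity of the K-energy on the space of K\"ahler metrics and uniqueness of extremal metrics}, J. Amer. Math. Soc. 30 (2017).

\bibitem[BCR]{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem[CGR]{CGR} M. Cahen, S. Gutt and J. Rawnsley, \emph{Quantization of K\"ahler manifolds I}, J. Geom. Phys. 7 (1990); \emph{II}, Trans. Amer. Math. Soc. 337 (1993).

\bibitem[CL]{CL} M. Caib\u{a}r and A. Loi, \emph{Projectively induced K\"ahler--Einstein surfaces}, arXiv:2609.22832.

\bibitem[Ca]{Ca} E. Calabi, \emph{Isometric imbedding of complex manifolds}, Ann. of Math. 58 (1953).

\bibitem[CM]{CM} R. Cluckers and D. Miller, \emph{Stability under integration of sums of products of real globally subanalytic functions and their logarithms}, Duke Math. J. 156 (2011).

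\bibitem[DP]{DP} A. Dimca and S. Papadima, \emph{Hypersurface complements, Milnor fibers and higher homotopy groups of arrangements}, Ann. of Math. 158 (2003).

\bibitem[D]{D} S. K. Donaldson, \emph{Scalar curvature and projective embeddings, I}, J. Differential Geom. 59 (2001).

\bibitem[DMM]{DMM} L. van den Dries, A. Macintyre and D. Marker, \emph{The elementary theory of restricted analytic fields with exponentiation}, Ann. of Math. 140 (1994).

\bibitem[FP]{FP} T. Fassarella and J. V. Pereira, \emph{On the degree of polar transformations. An approach through logarithmic foliations}, Selecta Math. 13 (2007).

\bibitem[F]{F} W. Fulton, \emph{Intersection Theory}, second edition, Springer, 1998.

\bibitem[G]{G} S. Gindikin, \emph{Analysis in homogeneous domains}, Russian Math. Surveys 19 (1964).

\bibitem[H]{H} D. Hulin, \emph{K\"ahler--Einstein metrics and projective embeddings}, J. Geom. Anal. 10 (2000).

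\bibitem[KO]{KO} S. Kobayashi and T. Ochiai, \emph{Characterizations of complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ. 13 (1973).

\bibitem[Li]{Li} A. Lichnerowicz, \emph{Sur les transformations analytiques des vari\'et\'es k\"ahl\'eriennes compactes}, C. R. Acad. Sci. Paris 244 (1957).

\bibitem[LMZ]{LMZ} A. Loi, R. Mossa and F. Zuddas, \emph{Finite TYCZ expansions and cscK metrics}, arXiv:1903.07679.

\bibitem[Lu]{Lu} Z. Lu, \emph{On the lower order terms of the asymptotic expansion of Tian--Yau--Zelditch}, Amer. J. Math. 122 (2000).

\bibitem[Luo]{Luo} H. Luo, \emph{Geometric criterion for Gieseker--Mumford stability of polarized manifolds}, J. Differential Geom. 49 (1998).

\bibitem[Mo]{Mo} S. Mori, \emph{Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. 116 (1982).

\bibitem[P]{P} S. Pinchuk, \emph{The scaling method and holomorphic mappings}, Proc. Sympos. Pure Math. 52, Part 1 (1991).

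\bibitem[KE3]{KE3} \emph{Projectively induced K\"ahler--Einstein threefolds}, preprint, arXiv:2612.40889.

\bibitem[S]{S} R. Seyyedali, \emph{Balanced metrics and Chow stability of projective bundles over K\"ahler manifolds}, Duke Math. J. 153 (2010).

\bibitem[Zh]{Zh} S. Zhang, \emph{Heights and reductions of semi-stable varieties}, Compositio Math. 104 (1996).

\end{thebibliography}

\end{document}
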